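\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\supp}{supp}

\title[Uniqueness for power type nonlinearities]{A short proof of uniqueness for power type nonlinearities on transversally anisotropic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lassas, Liimatainen, Lin and Salo that the Dirichlet-to-Neumann map of $\Delta_g u+qu^m=0$, $m\geq 3$, determines $q$ on every transversally anisotropic manifold. Our harmonic functions are built from Laplace transforms of waves on the transversal manifold. We send a pulse along one minimizing geodesic and multiply it by its time reversal. By finite speed of propagation, the later history of the pulse does not contribute. The proof uses no Gaussian beams, Carleman estimates, stationary phase or unique continuation.
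\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the recovery of a coefficient in a semilinear elliptic equation from boundary measurements. The prototype for such questions is the conductivity problem of Calder\'on \cite{Cal80}, solved for smooth scalar conductivities in Euclidean domains of dimension $n\geq 3$ in \cite{SU87}. For nonlinear equations, Isakov \cite{Isa93} showed how to return to a linear problem by differentiating the measurements once. Kurylev, Lassas and Uhlmann \cite{KLU18} found that for wave equations the higher derivatives can make the nonlinear problem easier than the linear one. This method of higher order linearization was developed for semilinear elliptic equations by Feizmohammadi and Oksanen \cite{FO20} and by Lassas, Liimatainen, Lin and Salo \cite{LLLS21}.

There are three uniqueness theorems in \cite{LLLS21}. Those for Euclidean domains and for surfaces are reduced by linearization to earlier results on linear equations, and we do not revisit them. The third one, on transversally anisotropic manifolds, rests on a new completeness theorem whose proof is the main technical part of that paper. Our purpose is to prove this third theorem in a simple way.

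We first fix the setting. Let $(M,g)$ be a compact Riemannian manifold with smooth boundary, let $q\in C^\infty(M)$, and let $m\geq 2$ be an integer. Fix a noninteger $s>1$. If $f$ is small in the H\"older space $C^s(\p M)$, then the problem
\begin{equation}\label{eq}
\begin{cases}
\Delta_g u+qu^m=0 & \text{in } M,\\
u=f & \text{on } \p M
\end{cases}
\end{equation}
has exactly one small solution $u_f\in C^s(M)$, see Proposition \ref{wellposed}. The Dirichlet-to-Neumann map (DN map) is $\Lambda_q(f)=\p_\nu u_f|_{\p M}$.

\begin{defi}
The manifold $(M,g)$, of dimension $n\geq 3$, is \emph{transversally anisotropic} if $M\subset\R\times M_0$ and $g=dx_1^2+g_0$, where $(M_0,g_0)$ is a compact manifold of dimension $n-1$ with nonempty smooth boundary.
\end{defi}

We write $(x_1,x')$ for points of $\R\times M_0$. We take $M_0$ to be connected, since several such pieces could be treated one at a time. The result is the following.

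\begin{thm}[{\cite[Theorem 1.3]{LLLS21}}]\label{main}
Suppose that $(M,g)$ is transversally anisotropic, $m\geq 3$ and $q_1,q_2\in C^\infty(M)$. If $\Lambda_{q_1}(f)=\Lambda_{q_2}(f)$ for all $f$ in some neighborhood of $0$ in $C^s(\p M)$, then $q_1=q_2$.
\end{thm}

After linearization, the task is to show that a function orthogonal to all products of four harmonic functions vanishes. In \cite{LLLS21} this is done with the Gaussian beams of \cite{FKLS16}. These are constructed to high order along two nontangential geodesics of $M_0$, and they are corrected to harmonic functions by a Carleman estimate. The geodesics may meet each other and themselves several times. Each meeting point is analyzed by stationary and nonstationary phase. The contributions are then separated by tuning the ratio of two frequencies and by a lemma on exponential sums of Fourier transforms. See \cite{Sal23} for an exposition of the method, and \cite{KU20,FLL21} for extensions to magnetic and quadratic nonlinearities. The proof in \cite{FO20} uses Gaussian beams on a single geodesic, but it assumes that this geodesic has no self-intersections and no points conjugate to the point of interest.

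Much more is now known. Building on the solution of the smooth anisotropic Calder\'on problem in \cite{Ope26}, C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite[Theorem 1.5]{CFKU26} prove that products of two harmonic functions are complete on any compact connected manifold with boundary. This implies Theorem \ref{main}. Their argument is considerably longer than the one below. It involves the continuation of Green kernels in two variables, a family of auxiliary negatively curved metrics, and uniform estimates near the diagonal. None of the results mentioned so far is used here.

Our proof has two parts. Suppose that $q\neq0$ is orthogonal to all products of four harmonic functions, and let $F(x')$ be its first nonvanishing moment in $x_1$. By a Laplace transform in an auxiliary time variable $t$, we obtain the exact identity
\begin{equation}\label{intro_identity}
\int_{M_0}\int_\R F(x')\,\abs{U(t,x')}^2\,\abs{U'(-t,x')}^2\,dt\,dV_{g_0}=0
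\end{equation}
for any two waves $U,U'$ produced by sources outside $M_0$. We then take $U$ and $U'$ to be pulses that travel along a shortest path and reach a given point $p$ at time $t=0$. Up to that time they are described by the leading term of ordinary geometrical optics. Afterwards they may focus, return or become trapped. This does not matter, because a wave cannot reach any point earlier than along a shortest path, and so the other factor in \eqref{intro_identity} vanishes wherever these things happen. The product of the two factors concentrates at $(0,p)$, which gives $F(p)=0$ and hence a contradiction.

Several of the ingredients have precedents. Expanding the Fourier transform in $x_1$ at frequency zero is a device from \cite{FKLS16}. That paper also connects the elliptic problem on an infinite cylinder, for coefficients independent of $x_1$, with the transversal wave equation. Grouping four solutions into two conjugate pairs, so that the oscillations cancel, is the idea of \cite{LLLS21}. The use of earliest arrivals to avoid caustics and repeated intersections is familiar from hyperbolic inverse problems \cite{KLU18}. Products of pulses moving in opposite directions serve as approximate delta functions in \cite{LLPT22}. What appears to be new is the identity \eqref{intro_identity}, which makes these causality arguments available for the elliptic equation.

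Section \ref{sec_prelim} contains the linearization argument and states the textbook facts that we need. Theorem \ref{main} is proved in Section \ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

We begin with the passage from the DN map to an integral identity. The two propositions below are known \cite[Section 2]{LLLS21}, and we prove them to keep the paper self-contained.

Let $v_f$ be the harmonic function in $M$ with boundary value $f$. Let $Gh$ be the solution of $-\Delta_g u=h$ with $u|_{\p M}=0$. By Schauder theory \cite[Chapters 6 and 8]{GT01}, the maps $f\mapsto v_f$ from $C^s(\p M)$ to $C^s(M)$ and $G$ from $C^s(M)$ to $C^{s+2}(M)$ are bounded.

\begin{prop}[Well-posedness]\label{wellposed}
For every sufficiently small $R>0$ there are $\delta,C>0$ with the following property. If $\norm{f}_{C^s}<\delta$, then \eqref{eq} has exactly one solution with $\norm{u_f}_{C^s}\leq R$, and
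\begin{equation}\label{expansion}
\norm{u_f-v_f}_{C^s}\leq C\norm{f}_{C^s}^m .
\end{equation}
\end{prop}

\begin{proof}
The problem \eqref{eq} is equivalent to $u=v_f+G(qu^m)$. Since $C^s(M)$ is an algebra and $m\geq2$, the right hand side is $\frac12$-Lipschitz in $u$ on the ball $\norm{u}_{C^s}\leq R$ when $R$ is small. It maps this ball to itself when $\norm{v_f}_{C^s}\leq R/2$. The unique fixed point satisfies $\norm{u_f}_{C^s}\leq 2\norm{v_f}_{C^s}$, and \eqref{expansion} follows from $u_f-v_f=G(qu_f^m)$.
\end{proof}

\begin{prop}\label{linearization}
If $\Lambda_{q_1}(f)=\Lambda_{q_2}(f)$ for all small $f$, then
\[
\int_M (q_1-q_2)\,v_1\cdots v_{m+1}\,dV_g=0
\]
for all complex valued harmonic functions $v_1,\dots,v_{m+1}\in C^\infty(M)$.
\end{prop}

\begin{proof}
By multilinearity we may assume that the $v_j$ are real. Put $v=c_1v_1+\dots+c_mv_m$ with $c_j\in\R$. Let $u_1,u_2$ be the small solutions for $q_1,q_2$ with boundary value $\eps v|_{\p M}$. The function $u_1-u_2=G(q_1u_1^m-q_2u_2^m)$ belongs to $C^2(M)$ and has zero Cauchy data. Hence Green's formula gives
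\[
\int_M (q_1u_1^m-q_2u_2^m)\,v_{m+1}\,dV_g=0 .
\]
By \eqref{expansion}, $u_j/\eps\to v$ uniformly as $\eps\to0$, so $\int_M(q_1-q_2)v^mv_{m+1}\,dV_g=0$. The claim follows by taking the coefficient of $c_1\cdots c_m$.
\end{proof}

Next we recall some standard facts about a closed connected Riemannian manifold $(N,g_0)$ with distance function $d$. Write $\Box=\p_t^2-\Delta_{g_0}$. For $h\in C_c^\infty(\R\times N)$, the equation $\Box U=h$ has exactly one smooth solution $U=Eh$ that vanishes for large negative $t$, namely
\[
Eh(t)=\int_{-\infty}^t\frac{\sin\big((t-t_0)\sqrt{-\Delta_{g_0}}\big)}{\sqrt{-\Delta_{g_0}}}\,h(t_0)\,dt_0 .
\]
It has the following properties, see e.g.\ \cite[Chapters 2 and 6]{Tay11}.
\begin{itemize}
\item[(W1)] \emph{Growth.} For all $j,k\geq 0$ one has $\norm{\p_t^jEh(t)}_{C^k(N)}\leq C_{j,k,h}(1+\abs{t})$.
\item[(W2)] \emph{Finite speed of propagation.} If $Eh(t,x')\neq0$, then $d(x',x_0')\leq t-t_0$ for some $(t_0,x_0')\in\supp h$.
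\item[(W3)] \emph{Energy estimate.} If $I$ is a bounded open interval and $\supp h\subset I\times N$, then $\norm{Eh}_{H^1(I\times N)}\leq C_I\norm{h}_{L^2(I\times N)}$. By Rellich's theorem, $E$ therefore extends to a compact operator on $L^2(I\times N)$.
\end{itemize}

We also use geodesic polar coordinates about a point $y\in N$, see \cite[Chapter III]{Cha06}. Removing $y$ and its cut locus from $N$ leaves an open set $N_y$ of full measure. The map $(r,\theta)\mapsto\exp_y(r\theta)$ is a diffeomorphism from $\{0<r<c(\theta)\}$ onto $N_y$, where $c$ is a positive continuous function on the unit sphere of $T_yN$. In these coordinates $r=d(y,\cdot\,)$, $\nabla r=\p_r$ is a unit vector field, and $dV_{g_0}=J\,dr\,d\theta$ with $J$ smooth and positive. In particular $\Delta_{g_0}r=\p_rJ/J$. For $a\in C_c^\infty(N_y)$ we thus have $2\p_ra+a\Delta_{g_0}r=2J^{-1/2}\p_r(J^{1/2}a)$, and the product rule gives, for any $\phi\in C^\infty(\R)$,
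\begin{equation}\label{transport}
\Box\big(\phi(t-r)\,a\big)=2\phi'(t-r)\,J^{-1/2}\p_r(J^{1/2}a)-\phi(t-r)\,\Delta_{g_0}a .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

The heart of the matter is the following completeness statement. For $q\in C^1(M)$ it is \cite[Proposition 5.1]{LLLS21}.

\begin{prop}\label{four}
Suppose that $(M,g)$ is transversally anisotropic and that $q\in L^\infty(M)$ satisfies
\begin{equation}\label{orthogonal}
\int_M q\,v_1v_2v_3v_4\,dV_g=0
\end{equation}
for all complex valued harmonic functions $v_j\in C^\infty(M)$. Then $q=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Since $m+1\geq4$, Proposition \ref{linearization} with $v_j=1$ for $j>4$ shows that $q=q_1-q_2$ satisfies \eqref{orthogonal}. Thus $q_1=q_2$ by Proposition \ref{four}.
\end{proof}

It may help to keep in mind the model case where $M_0$ is an interval with coordinate $r$. A wave entering from the left has the form $\phi(t-r)$. Its Laplace transform in $t$ is a multiple of $e^{-zr}$, and the associated harmonic functions are Calder\'on's exponentials $e^{-z(r\pm ix_1)}$. If $\phi$ is supported near $-\ell$, then $\phi(t-r)\phi(-t-r)$ is supported near the single point $(t,r)=(0,\ell)$. In the general case the role of $r$ is played by the distance from a point outside $M_0$.

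\begin{proof}[Proof of Proposition \ref{four}]
We assume that $q\neq0$ and reach a contradiction in four steps.

\medskip

{\it Step 1. The first nonvanishing moment.}

\smallskip\noindent
Let $N$ be the double of $M_0$, and extend $g_0$ to a smooth metric on $N$. Then $N$ is closed and connected, and $N\setminus M_0$ is open and nonempty. Extend $q$ by zero to $\R\times N$. Since $q$ is bounded and compactly supported, for $\lambda\in\R$ we have
\[
\hat q(\lambda,x'):=\int_\R e^{-i\lambda x_1}q(x_1,x')\,dx_1
=\sum_{k=0}^\infty\frac{(-i\lambda)^k}{k!}\int_\R x_1^k\,q(x_1,x')\,dx_1 ,
\]
with convergence in $L^\infty(N)$. The Fourier transform is injective, so this power series has a first nonzero coefficient. That is, for some $k\geq0$,
\begin{equation}\label{moment}
\lambda^{-k}\hat q(\lambda,\cdot\,)\to F\neq0\quad\text{in $L^\infty(N)$ as $\lambda\to0$.}
\end{equation}
We will show that $F=0$ almost everywhere.

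\medskip

{\it Step 2. From harmonic functions to waves.}

\smallskip\noindent
Let $\cW$ be the set of waves $Eh$ with $h\in C_c^\infty(\R\times(N\setminus M_0))$. It is closed under complex conjugation. For $U\in\cW$ and $\mathrm{Re}\,z>0$ put
\[
\cL U(z,x')=\int_\R e^{-zt}\,U(t,x')\,dt .
\]
Since $U$ vanishes for large negative $t$ and satisfies (W1), this is a smooth function of $(z,x')$. As $\Box U=0$ in $\R\times M_0$, integration by parts gives $\Delta_{g_0}\cL U=z^2\cL U$ in $M_0$. Hence both functions $e^{\pm izx_1}\cL U(z,x')$ are harmonic in $M$.

Let $U_1,\dots,U_4\in\cW$, and let $z_j=1+i\sigma_j$, where the $\sigma_j$ are real and $\sigma_4=\sigma_1+\sigma_2-\sigma_3$. For $\lambda>0$ we apply \eqref{orthogonal} to
\begin{align*}
v_1&=e^{-i(z_1+\lambda)x_1}\cL U_1(z_1+\lambda), & v_3&=e^{iz_3x_1}\cL U_3(z_3),\\
v_2&=e^{-iz_2x_1}\cL U_2(z_2), & v_4&=e^{iz_4x_1}\cL U_4(z_4),
\end{align*}
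where the variable $x'$ is suppressed. The four exponentials multiply to $e^{-i\lambda x_1}$, so the integration in $x_1$ produces $\hat q(\lambda,x')$. Dividing by $\lambda^k$ and letting $\lambda\to0$, we obtain from \eqref{moment} that
\begin{equation}\label{frequency}
\int_N F\,\prod_{j=1}^4\cL U_j(1+i\sigma_j)\,dV_{g_0}=0 .
\end{equation}

Now $\sigma\mapsto\cL U_j(1+i\sigma)$ is the Fourier transform of $e^{-t}U_j$, which is a Schwartz function of $t$, uniformly in $x'$. The product $U_1(t)U_2(t)U_3(-t)U_4(-t)$ does not change if each $U_j$ is replaced by $e^{-t}U_j$. Fourier inversion in the first three factors therefore gives
\[
\int_\R U_1(t)U_2(t)U_3(-t)U_4(-t)\,dt
=\frac{1}{(2\pi)^3}\int_{\R^3}\prod_{j=1}^4\cL U_j(1+i\sigma_j)\,d\sigma_1\,d\sigma_2\,d\sigma_3 ,
\]
again with $\sigma_4=\sigma_1+\sigma_2-\sigma_3$. We multiply by $F$, integrate over $N$, and use Fubini's theorem and \eqref{frequency}. The choice $U_1=\overline{U_2}=U$, $U_3=\overline{U_4}=U'$ yields
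\begin{equation}\label{time}
\int_{\R\times N}F(x')\,\abs{U(t,x')}^2\,\abs{U'(-t,x')}^2\,dt\,dV_{g_0}=0
\quad\text{for all } U,U'\in\cW .
\end{equation}

\medskip

{\it Step 3. A pulse along a minimizing geodesic.}

\smallskip\noindent
Fix $y\in N\setminus M_0$. Let $p\in N_y$ have polar coordinates $(\ell,\theta_0)$, and define $\rho=d(y,\cdot\,)-\ell$ on all of $N$. Let $0<\eps<\ell/2$ be so small that $d(y,M_0)>\eps$, and that $c(\theta)>\ell+2\eps$ whenever $\abs{\theta-\theta_0}\leq\eps$. Choose cutoff functions with values in $[0,1]$ such that
\[
\chi\in C_c^\infty((-\eps,\eps)),\quad \chi=1\text{ on }[-\tfrac\eps2,\tfrac\eps2],
\qquad
\psi\in C_c^\infty((0,\ell+2\eps)),\quad \psi=1\text{ on }[\eps,\ell+\eps].
\]
For $\tau>0$ define
\[
a=\psi(r)\,\chi(\abs{\theta-\theta_0})\,J^{-1/2},\qquad
A=\chi(t-\rho)\,a,\qquad
W_\tau=e^{i\tau(t-\rho)}A .
\]
Then $a\in C_c^\infty(N_y)$ and $W_\tau\in C_c^\infty(\R\times N)$.

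We compute $\Box W_\tau$ from \eqref{transport}. The first term on the right of \eqref{transport} contains the factor $\psi'(r)$, so it splits into two smooth pieces with disjoint supports. Thus
\[
\Box W_\tau=h_\tau+\tilde h_\tau+e^{i\tau(t-\rho)}B,
\]
where $h_\tau$ is supported in $\{r\leq\eps\}$, $\tilde h_\tau$ is supported in $\{\rho\geq\eps\}$, and $B=-\chi(t-\rho)\Delta_{g_0}a$ does not depend on $\tau$. All three terms have compact support in $\{\abs{t-\rho}<\eps\}$. Put $U_\tau=Eh_\tau$. Then $U_\tau\in\cW$, because $d(y,M_0)>\eps$. By uniqueness $W_\tau=E\Box W_\tau$, that is,
\begin{equation}\label{decomposition}
W_\tau=U_\tau+E\tilde h_\tau+E\big(e^{i\tau(t-\rho)}B\big).
\end{equation}

On $\supp h_\tau$ we have $t-\rho>-\eps$, and on $\supp\tilde h_\tau$ we have $t+\rho=(t-\rho)+2\rho>\eps$. By the triangle inequality, $d(x',x_0')\leq t-t_0$ implies $t\pm\rho(x')\geq t_0\pm\rho(x_0')$. Hence (W2) shows that
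\begin{equation}\label{causality}
U_\tau=0\ \text{ where }\rho-t\geq\eps,
\qquad
E\tilde h_\tau=0\ \text{ where }\rho+t\leq\eps .
\end{equation}
In particular, $E\tilde h_\tau$ vanishes on the compact set
\[
D=\{(t,x')\in\R\times N:\ \rho(x')+\abs{t}\leq\eps\}.
\]

Take a bounded open interval $I$ such that $I\times N$ contains $D$ and $\supp B$. By the Riemann--Lebesgue lemma in the variable $t-\rho$, the functions $e^{i\tau(t-\rho)}B$ tend to zero weakly in $L^2(I\times N)$ as $\tau\to\infty$. By the compactness in (W3), the last term of \eqref{decomposition} tends to zero in the norm of $L^2(I\times N)$. It follows that $\norm{U_\tau-W_\tau}_{L^2(D)}\to0$. Since $\abs{W_\tau}=A$, we conclude that
\begin{equation}\label{limit}
\abs{U_\tau}^2\to A^2\quad\text{in $L^1(D)$ as $\tau\to\infty$.}
\end{equation}

\medskip

{\it Step 4. The pulse meets its time reversal.}

\smallskip\noindent
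Outside $D$ we have $\rho-t>\eps$ or $\rho+t>\eps$, and so $U_\tau(t,x')U_{\tau'}(-t,x')=0$ there by \eqref{causality}. Thus \eqref{time} becomes
\[
\int_D F(x')\,\abs{U_\tau(t,x')}^2\,\abs{U_{\tau'}(-t,x')}^2\,dt\,dV_{g_0}=0
\quad\text{for all }\tau,\tau'>0 .
\]
We first let $\tau\to\infty$ with $\tau'$ fixed, and then let $\tau'\to\infty$. In each limit one factor converges in $L^1(D)$, by \eqref{limit} and the symmetry of $D$ under $t\mapsto-t$, while the other factors are fixed and bounded. Therefore
\begin{equation}\label{average}
\int_D F\,w\,dt\,dV_{g_0}=0,\qquad w=\chi(t-\rho)^2\,\chi(-t-\rho)^2\,a^4 .
\end{equation}

The weight $w$ is supported in the set
\[
Q_\eps=\{(t,r,\theta):\ \abs{t}+\abs{r-\ell}\leq\eps,\ \abs{\theta-\theta_0}\leq\eps\}\subset D .
\]
It satisfies $0\leq w\leq J^{-2}$ on $Q_\eps$ and $w=J^{-2}$ on $Q_{\eps/2}$. Recall that $\R\times N$ has dimension $n$. Hence there is $C>0$, independent of $\eps$, such that $w\leq C$, $\int w\geq\eps^n/C$ and $Q_\eps\subset\{\abs{t}\leq\eps,\ d(x',p)\leq C\eps\}$. By \eqref{average},
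\[
\abs{F(p)}=\frac{\left|\int (F(p)-F)\,w\right|}{\int w}
\leq\frac{2C^2}{\eps^{n-1}}\int_{d(x',p)\leq C\eps}\abs{F(x')-F(p)}\,dV_{g_0}(x').
\]
Since $\dim N=n-1$, the right hand side tends to zero with $\eps$ if $p$ is a Lebesgue point of $F$. Almost every point of $N$ lies in $N_y$ and is a Lebesgue point. Thus $F=0$ almost everywhere, which contradicts \eqref{moment}.
\end{proof}

\begin{thebibliography}{CFKU26}

\bibitem[Cal80]{Cal80}
A.~P. Calder\'on.
On an inverse boundary value problem.
In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

\bibitem[CFKU26]{CFKU26}
C.~I. C\^arstea, A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann.
The anisotropic Calder\'on problem and its linearizations from local boundary measurements.
arXiv:2612.32591, 2026.

\bibitem[Cha06]{Cha06}
I.~Chavel.
\emph{Riemannian geometry: a modern introduction}.
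Cambridge University Press, second edition, 2006.

\bibitem[FKLS16]{FKLS16}
D.~Dos Santos Ferreira, Y.~Kurylev, M.~Lassas, and M.~Salo.
The Calder\'on problem in transversally anisotropic geometries.
\emph{J. Eur. Math. Soc.}, 18:2579--2626, 2016.

\bibitem[FLL21]{FLL21}
A.~Feizmohammadi, T.~Liimatainen, and Y.-H. Lin.
An inverse problem for a semilinear elliptic equation on conformally transversally anisotropic manifolds.
arXiv:2112.08305, 2021.

\bibitem[FO20]{FO20}
A.~Feizmohammadi and L.~Oksanen.
An inverse problem for a semi-linear elliptic equation in Riemannian geometries.
\emph{J. Differential Equations}, 269:4683--4719, 2020.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer, 2001.

\bibitem[Isa93]{Isa93}
V.~Isakov.
On uniqueness in inverse problems for semilinear parabolic equations.
\emph{Arch. Rational Mech. Anal.}, 124:1--12, 1993.

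\bibitem[KLU18]{KLU18}
Y.~Kurylev, M.~Lassas, and G.~Uhlmann.
Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.
\emph{Invent. Math.}, 212:781--857, 2018.

\bibitem[KU20]{KU20}
K.~Krupchyk and G.~Uhlmann.
Inverse problems for nonlinear magnetic Schr\"odinger equations on conformally transversally anisotropic manifolds.
arXiv:2009.05089, 2020.

\bibitem[LLLS21]{LLLS21}
M.~Lassas, T.~Liimatainen, Y.-H. Lin, and M.~Salo.
Inverse problems for elliptic equations with power type nonlinearities.
\emph{J. Math. Pures Appl.}, 145:44--82, 2021.
Statements are numbered as in arXiv:1903.12562.

\bibitem[LLPT22]{LLPT22}
M.~Lassas, T.~Liimatainen, L.~Potenciano-Machado, and T.~Tyni.
Uniqueness, reconstruction and stability for an inverse problem of a semi-linear wave equation.
\emph{J. Differential Equations}, 337:395--435, 2022.

\bibitem[Ope26]{Ope26}
OpenAI.
Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch.
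Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Sal23]{Sal23}
M.~Salo.
On geometric inverse problems and microlocal analysis.
arXiv:2312.08123, 2023.

\bibitem[SU87]{SU87}
J.~Sylvester and G.~Uhlmann.
A global uniqueness theorem for an inverse boundary value problem.
\emph{Ann. of Math.}, 125:153--169, 1987.

\bibitem[Tay11]{Tay11}
M.~E. Taylor.
\emph{Partial differential equations I. Basic theory}.
Springer, second edition, 2011.

\end{thebibliography}

\end{document}
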